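\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\sloppy

\title[Finitary matchings from fractional matchings]{Finitary perfect matchings from fractional matchings on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated group which is not virtually cyclic, and which is amenable or contains a non-amenable exact subgroup (for instance a non-abelian free group). We prove that every bipartite Cayley graph of $\Gamma$ has a perfect matching which is a finitary factor of iid. For these groups this is the finitary form of the theorems of Lyons and Nazarov (2011) and of Bowen, Kun and Sabok (2021). The matching is obtained by rounding a fractional perfect matching in stages, without ever changing an edge that has been rounded.
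\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be the Cayley graph of an infinite group $\Gamma$ with respect to a finite symmetric generating set, and let $D$ be its degree. Give the vertices independent uniform labels in $[0,1]$. A perfect matching of $G$ is a \textit{factor of iid} if it is a measurable $\Gamma$-equivariant function of the labels. The factor is \textit{finitary} if, almost surely, the state of each edge is determined by the labels in a ball around it, of random but finite radius.

Lyons and Nazarov \cite{LN} asked which Cayley graphs have a perfect matching that is a factor of iid. They proved that all bipartite non-amenable ones do, and Cs\'oka and Lippner \cite{CL} removed the assumption that the graph is bipartite. Bowen, Kun and Sabok \cite{BKS} completed the bipartite case: the only exceptions come from certain virtually cyclic groups, such as $\ZZ$.

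These matchings are limits of processes in which each edge changes its state finitely often but cannot tell which change is the last. So the proofs do not give finitary factors, and the difference is real. Even on $\ZZ^2$ there are locally checkable problems which can be solved by a factor of iid but not by a finitary one \cite{BBLW}. See \cite{BCGGRV} for the two notions on trees and their relation to distributed algorithms.

Finitary perfect matchings of the grids $\ZZ^d$, $d\ge2$, were given by Bencs, Hru\v{s}kov\'a and T\'oth \cite{BHT}. Constructions which never revise an edge are also used to find Baire measurable matchings \cite{MU,BPZ}, but there the conclusion is required only on a comeager set, which may be null. We know of no published finitary version of either of the general theorems in \cite{LN,BKS}. We prove the following.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a finitely generated group which is not virtually cyclic. Assume that $\Gamma$ is amenable or that it contains a non-amenable exact subgroup. Then every bipartite Cayley graph of $\Gamma$ has a perfect matching which is a finitary factor of iid.
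\end{theorem}

Exactness is equivalent to Yu's property A \cite{Oz,NY}, which is recalled in \S\ref{s:sparse}. Amenable groups and free groups are exact. The second assumption therefore holds for all exact groups, and for all groups containing a non-abelian free subgroup, whether exact or not. We do not settle the case of a non-amenable group all of whose non-amenable subgroups fail to be exact.

\subsection{Finitary matching as gradual rounding}\label{ss:stages}

We regard each label as a sequence of fair bits, so the space of labelings is $X=(\{0,1\}^\NN)^\Gamma$, with the product measure $\mu$. Vertex sets, subgraphs and functions on $G$ which depend on the labels are always measurable and equivariant, and null sets are ignored. Equivalently, they are measurable objects on the Schreier graphing of $X$.

For such a vertex set $A$ let $\mu(A)$ be the probability that it contains the identity. We identify a subgraph $H$ with its set of edges, write $V(H)$ for the set of their endpoints, and let $\mu(H)$ be half the expected $H$-degree of the identity. The set of edges of $H$ with exactly one end in $U$ is denoted by $\partial_HU$.

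An object is \textit{local} if its value at the identity, or at the edges incident to it, depends on a fixed finite set of bits. A measurable object with finitely many values agrees with a local one outside a set of arbitrarily small measure.

For a function $x$ on the edges put $dx(v)=\sum_{e\ni v}x(e)$. We call $x$ a \textit{fractional perfect matching} if $0\le x\le1$ and $dx=1$. Its set of \textit{fractional edges} is
$$
L(x)=\{e:0<x(e)<1\}.
$$
A fractional perfect matching $x$ is a \textit{stage} if $\{x=0\}$ and $\{x=1\}$ are local and, for some $\delta>0$,
\begin{equation}\label{eq:margin}
\delta\le x\le1-\delta\quad\text{on }L(x).
\end{equation}
The values on $L(x)$ need only be measurable. A stage $x'$ \textit{refines} $x$ if $x'=x$ outside $L(x)$.

The constant $x_0=1/D$ is a stage. To prove Theorem \ref{th:main} it is enough to find successive refinements $x_0,x_1,x_2,\ldots$ with
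\begin{equation}\label{eq:goal}
\mu(L(x_n))\longrightarrow0.
\end{equation}
Indeed, almost every edge then receives the value $0$ or $1$ at some stage. This event is witnessed by finitely many bits, and the value is never changed afterwards. The edges of value $1$ form the required matching.

\section{The amenable case}\label{s:amenable}

An amenable group which is not virtually cyclic has one end. In this case \eqref{eq:goal} follows by repeated application of the next lemma.

\begin{lemma}\label{lm:amenable}
Let $\Gamma$ be amenable and $G$ bipartite. Let $x$ be a local stage with values in $D^{-1}\ZZ$, such that $L=L(x)$ is almost surely connected and one-ended. For every $\varepsilon>0$ there is a refinement $x'$ with the same properties and $\mu(L(x'))<\varepsilon$.
\end{lemma}

\begin{proof}
The graphing $L$ is hyperfinite \cite{OW}. By \cite[Section 5]{BKS} every one-ended hyperfinite graphing of bounded degree has a \textit{connected toast}. This is a measurable family of finite connected vertex sets, called tiles, such that:
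\begin{itemize}
\item every edge has both ends in some tile;
\item two distinct tiles are disjoint and non-adjacent, or one of them contains the other together with all its neighbors;
\item for every tile $J$, the set $R(J)$ of its vertices which lie in no smaller tile is connected.
\end{itemize}
The sets $R(J)$ are pairwise disjoint, and every edge lies in an infinite increasing chain of tiles. Write $E(K)$ for the set of edges of $L$ with both ends in $K$.

\step{1. Rounding inside one tile.}
This step is a finite version of the perturbation argument of \cite{BKS}. Fix $k\ge1$ and a tile $K$. Call $e$ \textit{deep} in $K$ if there are tiles $K=K_0\supsetneq K_1\supsetneq\cdots\supsetneq K_k$ with $e\in E(K_k)$.

Let $P_K$ be the polytope of fractional perfect matchings which agree with $x$ outside $E(K)$. Since $G$ is bipartite, its extreme points take values in $D^{-1}\ZZ$. Let $y$ be an extreme point maximizing $\|y\|^2=\sum_{e\in E(K)}y(e)^2$, and let $\Phi$ be the set of its deep fractional edges. We claim that
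\begin{equation}\label{eq:deep}
|\Phi|\le14D^2k^{-1/2}|E(K)|.
\end{equation}

A finite vertex set cannot have exactly one edge of $L(y)$ leaving it, as one sees by summing the equations $dy=1$ over the set with opposite signs on the two sides of $G$. Hence each $e\in\Phi$ lies on a cycle or a bi-infinite path in $L(y)$. Choose one for each $e\in\Phi$, and take the sum modulo $2$ of a uniformly random subfamily. This contains any given edge of $\Phi$ with probability $1/2$. So there is $F\subseteq L(y)$, with all degrees even, which contains at least half of $\Phi$.

Let $J\subseteq K$ be a tile which is properly contained in fewer than $k$ tiles inside $K$, counting $K$ itself. Let $F_J$ consist of the edges of $F$ which meet $J\setminus R(J)$. Its vertices of odd degree lie in the connected set $R(J)$, so we can make all degrees even by adding edges of $E(R(J))$. Split the resulting graph into cycles and put the values $\pm1$ alternately on each. This gives a function $z_J$, supported in $E(J)$, with $dz_J=0$.

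Let $z=\sum_J\pm z_J$, with independent fair signs. Outside $F$ we have $|z|\le1$. On $F\cap\Phi$ the value of $z$ is a sum of $k$ independent signs, so $\EE|z(e)|\ge\sqrt{k/3}$ there. Since $1/D\le x\le1-1/D$ on $L$, the point
$$
y'=y+\lambda(x-y)+\lambda z/D
$$
belongs to $P_K$ for all small $\lambda>0$.

Write $y'$ as the mean of a random extreme point $Y$. For small $\lambda$ the point of $D^{-1}\ZZ$ nearest to $y'(e)$ is $y(e)$, so the variance of $Y(e)$ is at least $|y'(e)-y(e)|/(2D)$. By maximality,
$$
\|y\|^2\ge\EE\|Y\|^2\ge\|y\|^2+2\langle y,y'-y\rangle+\frac1{2D}\sum_e|y'(e)-y(e)|.
$$
Now average over the signs. As $z$ is symmetric, we get
$$
2\lambda|E(K)|\ge\frac{\lambda}{2D^2}\sqrt{\frac k3}\,\frac{|\Phi|}2,
$$
which proves \eqref{eq:deep}.

\step{2. A local family of tiles.}
Choose $k$ with $14D^2k^{-1/2}\mu(L)<\varepsilon/4$. Let $\mathcal K$ consist of the maximal tiles among those with at most $n$ vertices. For large $n$ the edges of $L$ which are not deep in a member of $\mathcal K$ have measure less than $\varepsilon/4$. Attach to each $K\in\mathcal K$ the extreme point $y_K$ of Step 1.

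Let $K^+$ be the smallest tile properly containing $K\in\mathcal K$. The outer neighbors of $K$ lie in $R(K^+)$, which is connected and meets no member of $\mathcal K$. Thus, for large $r$, after discarding members which cover arbitrarily small measure, we have:
\begin{itemize}
\item[(a)] the members are connected in $L$, have at most $n$ vertices, and are pairwise disjoint and non-adjacent in $L$;
\item[(b)] $y_K$ is an extreme point of $P_K$;
\item[(c)] any two outer neighbors of a member are joined by a path in $L$, of length at most $r$, which avoids all members.
\end{itemize}
Up to translation there are finitely many possible pairs $(K,y_K|_{E(K)})$. Approximate our family of pairs by a local one, and discard the members at which (a), (b) or (c) fails. These conditions involve only bounded distances, and discarding members creates no new failures. We obtain a local family satisfying (a)--(c), as close in measure to the previous one as we wish.

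\step{3. The new stage.}
Put $x'=y_K$ on $E(K)$ for each member $K$ of the local family, and $x'=x$ elsewhere. This is a local refinement with values in $D^{-1}\ZZ$, and $\mu(L(x'))<\varepsilon$ by \eqref{eq:deep}.

Let $Z$ be the set of vertices of $L$ outside all members. No component of $L(x')$ is contained in one $E(K)$, since it would have minimum degree at least $2$ and would contain a cycle, contrary to (b). So every vertex of $L(x')$ is within distance $n$ of $Z$ in $L(x')$. By (c), distances between points of $Z$ in $L(x')$ are at most $r$ times their distances in $L$. Therefore $L(x')$ is connected and quasi-isometric to $L$, and hence one-ended.
\end{proof}

\section{Absorbers}\label{s:absorbers}

In the non-amenable case there may be no cycles to round along. We shall instead make rounding errors and send them to a sparse subgraph which has been kept fractional. In this section and the next $G$ need not be bipartite.

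A subgraph $H$ of positive measure is \textit{expanding} if there is $h>0$ such that, almost surely,
\begin{equation}\label{eq:iso}
|\partial_HU|\ge h|U|\quad\text{for every finite }U\subseteq V(H).
\end{equation}
The \textit{double cover} $\wt H$ has vertex set $V(H)\times\{\pm1\}$, with $(v,\sigma)$ joined to $(w,-\sigma)$ whenever $vw\in H$. We use counting measure on $\{\pm1\}$ and still write $\mu$ for the resulting measures. We call $H$ an \textit{absorber} if it is expanding and there is $c>0$ such that
\begin{equation}\label{eq:cheeger}
\mu(\partial_{\wt H}U)\ge c\min\{\mu(U),\mu(V(\wt H)\setminus U)\}
\end{equation}
for every measurable $U\subseteq V(\wt H)$. In particular $\wt H$ and $H$ are then ergodic.

We say that $H\subseteq H'$ is \textit{relatively dense} in $H'$ if every vertex of $H'$ is within a bounded $H'$-distance of $V(H)$.

\begin{lemma}\label{lm:basic}
\begin{itemize}
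\item[(a)] If $H$ is an absorber, there is $C$ such that every bounded function $g$ supported on $V(H)$ equals $dz$ for some $z$ supported on $H$ with $\|z\|_\infty\le C\|g\|_\infty$.
\item[(b)] Let $J$ be a graph with $V(J)\subseteq V(H)$ which satisfies \eqref{eq:iso}. Suppose that the ends of each edge of $J$ are within bounded $H$-distance, and that every vertex of $H$ is within bounded $H$-distance of $V(J)$. Then $H$ satisfies \eqref{eq:iso}, with another constant.
\item[(c)] If an absorber $H$ is relatively dense in $H'$, then $H'$ is an absorber.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u\in L^1(V(H))$. For $t>0$ the set $\{(v,\sigma):\sigma u(v)>t\}$ has at most half the total measure. Applying \eqref{eq:cheeger} and integrating over $t$ gives
$$
\|u\|_1\le C\int_H|u(v)+u(w)|\,d\mu(vw).
$$
The operator $d$ is the adjoint of $u\mapsto u(v)+u(w)$, so the Hahn--Banach theorem applies.

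(b) Following the bounded paths from $U$ to $V(J)$ we get $|U|\le C(|\partial_HU|+|U\cap V(J)|)$. Following the paths between ends of $J$-edges we get $|\partial_J(U\cap V(J))|\le C|\partial_HU|$.

(c) By (b), $H'$ is expanding. In the same way
$$
\mu(U)\le C\bigl(\mu(\partial_{\wt H'}U)+\mu(U\cap V(\wt H))\bigr).
$$
This also holds for the complement of $U$, and \eqref{eq:cheeger} for $H'$ follows.
\end{proof}

The next lemma passes from \eqref{eq:iso} to \eqref{eq:cheeger}. Its proof adapts the deformation argument of Chifan and Ioana \cite{CI}.

\begin{lemma}\label{lm:noise}
If $H$ is local and expanding, then $\wt H$ has finitely many ergodic components. If it has only one, then $H$ is an absorber.
\end{lemma}

\begin{proof}
\step{1. Small sets expand.}
By the discrete Cheeger inequality \cite[Chapter 6]{LP} there is $\kappa>0$ such that, almost surely,
\begin{equation}\label{eq:poincare}
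\sum_{vw\in H}(a_v-a_w)^2\ge\kappa\sum_{v\in V(H)}a_v^2\qquad\text{for all }a\in\ell^2(\Gamma).
\end{equation}
Let $A\subseteq V(H)$ be measurable. Obtain $\omega'$ from the labeling $\omega$ by resampling each bit independently with probability $t$. Put
$$
f_v=\one_{v\in A(\omega')},\qquad\xi_v=f_v-\EE(f_v\mid\omega).
$$
The auxiliary randomness is iid over $\Gamma$. Expand $\xi_v=\sum_\alpha a_v^\alpha(\omega)\chi_\alpha$ in a product orthonormal basis for it. Only nonconstant $\chi_\alpha$ occur, and $\Gamma$ permutes these with finite stabilizers. By equivariance each $a^\alpha$ is almost surely in $\ell^2(\Gamma)$. Apply \eqref{eq:poincare} to one $a^\alpha$ from each orbit, divide by the order of its stabilizer, take expectations and sum. Writing $o$ for the identity, we obtain
\begin{equation}\label{eq:noise}
\frac12\,\EE\sum_{w:\,ow\in H(\omega)}(\xi_o-\xi_w)^2\ge\kappa\,\EE\bigl(\xi_o^2\one_{o\in V(H(\omega))}\bigr).
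\end{equation}

Since $H$ is local, the conditional probability given $\omega'$ that $H(\omega)$ and $H(\omega')$ differ at $o$ is at most $Ct$. Replacing $\xi$ by $f$ can only increase the left side of \eqref{eq:noise}, so that side is at most $\mu(\partial_HA)+C't\mu(A)$.

By hypercontractivity \cite[Chapter 9]{OD}, $\|\EE(f_o\mid\omega)\|_2\le\mu(A)^{1/p}$, where $p=1+(1-t)^2<2$. So the square root of the expectation on the right of \eqref{eq:noise} is at least $\sqrt{(1-Ct)\mu(A)}-\mu(A)^{1/p}$.

Fixing $t$ small, we find $c,\eta>0$ such that $\mu(\partial_HA)\ge2c\mu(A)$ whenever $\mu(A)\le\eta$. Applied to the projection of a set $U\subseteq V(\wt H)$ this gives
\begin{equation}\label{eq:small}
\mu(\partial_{\wt H}U)\ge c\mu(U)\quad\text{if }\mu(U)\le\eta.
\end{equation}
In particular every invariant set of positive measure has measure greater than $\eta$. This proves the first assertion.

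\step{2. Large sets expand.}
Suppose \eqref{eq:cheeger} fails. By \eqref{eq:small} there are sets $U_j$ with $\mu(\partial U_j)\to0$ such that $U_j$ and its complement both have measure at least $\eta$.

Take $m>2^{2/\eta}$ of these sets, with large indices. By \eqref{eq:small} each atom of the partition they generate has measure either greater than $\eta$ or close to $0$. There are at most $2/\eta$ atoms of the first kind, so two of the $m$ sets agree on all of them and are close in measure. Thus the sequence has no uniformly separated subsequence, and some subsequence converges in measure. The limit is a nontrivial invariant set, so $\wt H$ is not ergodic.
\end{proof}

If $\Gamma$ is non-amenable then $G$ itself is an absorber. It is expanding, and $\wt G$ is ergodic because the words of even length form an infinite subgroup, which acts ergodically on $X$.

\begin{lemma}\label{lm:complete}
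Let $L$ be a local absorber, let $H\subseteq L$ be expanding and let $\varepsilon>0$. There is an expanding $N$, relatively dense in $L$, with $H\subseteq N\subseteq L$ and $\mu(N)<\mu(H)+\varepsilon$. If $H$ is local, then $N$ can be taken to be a local absorber.
\end{lemma}

\begin{proof}
Let $\ell(v)$ be the $L$-distance from $v$ to $V(H)$, which is finite by ergodicity. Form $H'$ by adding to $H$ a shortest path to $V(H)$ from each vertex with $\ell=R$. Form $N$ by further adding all edges of $L$ at vertices with $\ell>R$. The added measure is at most $R\mu\{\ell=R\}+D\mu\{\ell>R\}$, which is less than $\varepsilon/2$ for a suitable $R$. Clearly $N$ is relatively dense in $L$, and local if $H$ is.

Split a finite set $U\subseteq V(N)$ into $U_1=U\cap\{\ell\le R\}\subseteq V(H')$ and $U_2=U\setminus U_1$. Both $H'$ and $L$ are expanding, so for some $h>0$
$$
|\partial_NU|\ge h|U_1|,\qquad|\partial_NU|\ge h|U_2|-D|U_1|.
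$$
Hence $N$ is expanding.

Suppose $N$ is local and $\wt N$ is not ergodic. Since $\wt L$ is ergodic, there is a word in the generators which, from a set $A$ of starting points of positive measure, traces a path in $L$ that lifts to a path between two different ergodic components of $\wt N$. The starting points from which this word traces a path in $L$ with both ends in $V(N)$ form a local set containing $A$. Choose a local subset of it, of very small measure, which meets $A$ in positive measure, and add the corresponding paths to $N$. The new graph is local and expanding, and its double cover has fewer ergodic components. By Lemma \ref{lm:noise} finitely many such additions give an absorber.
\end{proof}

\section{Sparse expanding subgraphs}\label{s:sparse}

A finitely generated group is exact if and only if, for every $\theta>0$, there are $r$ and probability measures $m_v$, supported in the balls of radius $r/2$ around the vertices $v$, with $\|m_v-m_w\|_1\le\theta/D$ for all adjacent $v,w$ \cite{Oz,NY}. We use the following consequence.
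\begin{itemize}
\item[(A)] For every $\theta>0$ there is $r$ such that every finite $U\subseteq\Gamma$ can be partitioned into sets of diameter at most $r$, with at most $\theta|U|$ edges between different parts.
\end{itemize}
To see this, take independent exponential variables $\zeta_u$ and group the vertices $v$ according to the point $u$ which minimizes $\zeta_u/m_v(u)$. Two vertices $v,w$ are separated with probability at most $\|m_v-m_w\|_1$.

\begin{lemma}\label{lm:sparse}
If $\Gamma$ is exact, then every local absorber $L$ contains local expanding subgraphs of arbitrarily small measure.
\end{lemma}

\begin{proof}
\step{1. A measurable subgraph.}
The graph $L$ uses finitely many bits of each label, and we use the remaining bits as independent randomness. Let $P=I-\Delta_L/(2D)$, where $\Delta_L$ is the graph Laplacian. This is a symmetric stochastic matrix on $V(L)$, and by \eqref{eq:poincare} its norm on $\ell^2$ is at most some $\rho<1$.

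Given a small $s>0$, take $t=O(\log(1/s))$ with $\rho^t\le s^2$. Mark each vertex of $L$ with probability $s$, and join distinct marked vertices $v,w$ with probability $20P^t(v,w)/s$, all independently. The degree of a marked vertex has mean at least $20(1-s^2)$ and at most $20$, and its variance is at most $20$.

There are at most $4^m$ rooted trees with $m$ vertices. So the expected number of $m$-vertex subtrees containing a given marked vertex is at most $80^m$. Given such a tree, with vertex set $U$, the further edges inside $U$ are independent, and their expected number is at most
$$
\frac{20}s\langle P^t\one_U,\one_U\rangle\le20sm.
$$
There are $m$ or more of them with probability at most $(20es)^m$. Hence a marked vertex lies in a finite connected set $U$ spanning at least $2|U|$ edges with probability at most $\sum_{m\ge1}(1600es)^m=O(s)$.

Delete all such vertices. If $s$ is small, the remaining edges have measure at least $9$ times that of the marked vertices. Now repeatedly delete vertices of degree at most $4$. This removes at most $4$ edges per vertex, so a graph $J$ of positive measure survives. Its degrees are at least $5$ and every finite set $U$ spans at most $2|U|$ edges. Therefore $|\partial_JU|\ge|U|$.

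Replace each edge of $J$ by a path of length at most $t$ in $L$. The result has measure at most $10st$ and is expanding by Lemma \ref{lm:basic}(b). Using Lemma \ref{lm:complete} we obtain an expanding $H_0\subseteq L$, of arbitrarily small measure, such that every vertex of $L$ is within some $L$-distance $R$ of $V(H_0)$.

\step{2. A local subgraph.}
Let $h$ be a constant in \eqref{eq:iso} valid for both $H_0$ and $L$. Put $h'=D^{-R-1}h/(1+h)$, and take $r$ from (A) with $\theta=h'/4$.

Let $H_1\subseteq L$ be a local approximation to $H_0$. Call $v\in V(L)$ \textit{bad} if its $L$-distance from $V(H_1)$ exceeds $R$, or if it lies in a set $U\subseteq V(H_1)$ of $G$-diameter at most $r$ with $|\partial_{H_1}U|<h|U|$. The set $B$ of bad vertices is local, and its measure tends to $0$ as the approximation improves.

Add to $H_1$ all edges of $L$ with an endpoint within $G$-distance $r$ of $B$. From every endpoint of these edges which is not bad, add also a shortest $L$-path to $V(H_1)$. The resulting graph $H$ is local, and is as close in measure to $H_0$ as we wish.

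Let $U\subseteq V(H)$ have $G$-diameter at most $r$. If $U$ meets $B$, then $H$ contains all edges of $L$ at $U$, so $|\partial_HU|\ge h|U|$. Otherwise every vertex of $U$ is within $H$-distance $R$ of $V(H_1)$, and
$$
|U|\le D^{R+1}\bigl(|\partial_HU|+|U\cap V(H_1)|\bigr)\le D^{R+1}(1+1/h)|\partial_HU|.
$$
In both cases $|\partial_HU|\ge h'|U|$. For an arbitrary finite $U\subseteq V(H)$, summing over the parts given by (A) yields $|\partial_HU|\ge(h'-2\theta)|U|=h'|U|/2$.
\end{proof}

\begin{lemma}\label{lm:nested}
If $\Gamma$ contains a non-amenable exact subgroup $\Lambda$, then $G$ has local expanding subgraphs $H_1\supseteq H_2\supseteq\cdots$ with $\mu(H_j)\to0$.
\end{lemma}

\begin{proof}
Subgroups of exact groups are exact, so we may take $\Lambda$ finitely generated. Applying Lemmas \ref{lm:sparse} and \ref{lm:complete} alternately gives such a sequence in a Cayley graph of $\Lambda$. Run the corresponding local rules on every left coset of $\Lambda$. For each generator $\lambda$ of $\Lambda$ fix a word in the generators of $\Gamma$, and replace each directed edge $(v,v\lambda)$ by the path which this word traces from $v$. Inclusions are preserved, measures grow by a bounded factor, and the graphs are expanding by Lemma \ref{lm:basic}(b).
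\end{proof}

\section{The non-amenable case}\label{s:nonamenable}

Assume again that $G$ is bipartite. Fix a stage $x$ such that $L=L(x)$ is an absorber, and let $\delta$ be as in \eqref{eq:margin}. The edge functions $y$ below are all equal to $x$ outside $L$.

Suppose that $y(e)$ lies in a prescribed interval $I_e$ for each $e\in L$; unless stated otherwise $I_e=[0,1]$. The step of $\wt L$ from $(v,\sigma)$ to $(w,-\sigma)$ is \textit{open} for $y$ if $y(vw)$ can be moved in the direction $\sigma$ within $I_{vw}$. To \textit{push} an amount $t$ along a directed path in $\wt L$ is to add $\sigma t$ to $y(vw)$ for each of its steps. This changes $dy$ only at the two ends. Since $G$ is bipartite, simple paths in $\wt L$ project to simple paths in $L$.

Put $g=1-dy=d(x-y)$. For every measurable $U\subseteq V(\wt L)$ we have
\begin{equation}\label{eq:flux}
\int_U\sigma g(v)\,d\mu(v,\sigma)=\int_{\partial U}\sigma\,(x-y)(vw)\,d\mu,
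\end{equation}
where on the right $(v,\sigma)$ denotes the end lying in $U$. Indeed, the contributions of the edges inside $U$ cancel.

The following lemma is the augmenting path argument of \cite{EL,LN}, with capacities.

\begin{lemma}\label{lm:correct}
Let $q\ge1$ be an integer. Suppose that the intervals $I_e\subseteq[0,1]$ have endpoints in $q^{-1}\ZZ$ and contain $[\delta/2,1-\delta/2]$, and that $y(e)\in I_e\cap q^{-1}\ZZ$ on $L$. Then there is a fractional perfect matching $y'$ with $y'(e)\in I_e\cap q^{-1}\ZZ$ on $L$ and
$$
\mu\{y'\ne y\}\le\beta(\mu\{dy\ne1\}).
$$
Here $\beta$ depends only on $x$ and $q$, and $\beta(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $U_0=\{(v,\sigma):\sigma g(v)>0\}$. An open simple path from $U_0$ to $\{(v,\sigma):\sigma g(v)<0\}$ is called \textit{augmenting}. Pushing $1/q$ along it reduces $|g|$ by $1/q$ at both ends.

Suppose there is no augmenting path of length at most $2\ell$. Let $U_j$ be the set reached from $U_0$ in at most $j$ open steps. Reversing an open path and changing all signs gives an open path. Therefore $U_\ell$ never contains both $(v,1)$ and $(v,-1)$, and it has at most half the total measure.

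For $U=U_j$ with $j\le\ell$, the left side of \eqref{eq:flux} is nonnegative. On the right, an open outgoing step contributes at most $1$, and any other outgoing step at most $-\delta/2$. So at least a fraction $\delta/3$ of $\partial U_j$ is open. By \eqref{eq:cheeger}, $\mu(U_{j+1})\ge(1+c')\mu(U_j)$ for some $c'>0$ depending only on $x$. It follows that
$$
\mu\{g\ne0\}\le(1+c')^{-\ell}.
$$

Now for $\ell=1,2,\ldots$ in turn eliminate the augmenting paths of length at most $2\ell$. To do this, divide all paths of that length into finitely many measurable classes of vertex-disjoint paths, go through the classes cyclically, and push whenever a path is augmenting. Since $|g|\le D$, every edge changes finitely often in one round. If initially $\mu\{g\ne0\}=t$, then the total measure of the changes in all rounds is at most
$$
\beta(t)=\sum_{\ell\ge1}2\ell qD\min\{t,(1+c')^{1-\ell}\}.
$$
By the Borel--Cantelli lemma the process converges, and its limit is $y'$.
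\end{proof}

The function $y'$ is only measurable. The main point is to pass from it to a stage.

\begin{lemma}\label{lm:step}
For every $\varepsilon>0$ there is $\nu>0$ with the following property. If $N$ is a local absorber, relatively dense in $L$, with $\mu(N)<\nu$, then $x$ has a refinement $x'$ such that $L(x')$ is an absorber containing $N$ and $\mu(L(x'))<\varepsilon$.
\end{lemma}

\begin{proof}
Put $q=\lceil2/\delta\rceil$. Let every vertex of $L$ be within $L$-distance $R\ge1$ of $V(N)$.

\step{1. Making prescribed edges fractional.}
Let $y$ be a fractional perfect matching with values in $(q')^{-1}\ZZ$, where $q'\in\{q,2q\}$, and let $E\subseteq L$. Take $I_e=[1/q,1-1/q]$ on $E$, move the values of $y$ on $E$ into this interval, and apply Lemma \ref{lm:correct} to get $y'$. On every component of $\{y'\ne y\}$ which misses $V(E)$ restore the values of $y$. This keeps $dy'=1$.

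Then $y^E=(y+y')/2$ is a fractional perfect matching with values in $(2q')^{-1}\ZZ$. Its fractional edges include $L(y)\cup E$. Each new fractional edge is joined to $V(E)$ by a path of fractional edges. The measure of the new fractional edges tends to $0$ with $\mu(E)$, uniformly in $y$. Finally, with $I_e=[0,1]$ from now on, every step open for $y$ is open for $y^E$.

\step{2. A measurable model of the next stage.}
Lemma \ref{lm:correct}, applied with denominator $1$ and $y=0$ on $L$, gives an integer-valued perfect matching $y_0$. Put $y_1=y_0^N$. We choose $\nu$ so that $\mu(L(y_1))<\varepsilon/4$.

Let $U\subseteq V(\wt L)$ be the set of points from which no $y_1$-open path leads to $V(\wt N)$. No open step leaves $U$, so \eqref{eq:flux} gives $0\le-\delta\mu(\partial U)$. By ergodicity $U$ is null.

Take $R_0\ge R$, and consider the vertices $v$ for which $(v,1)$ or $(v,-1)$ has no such path of length at most $R_0$. Their measure tends to $0$ as $R_0\to\infty$. Let $E$ be a union of shortest $L$-paths from these vertices to $V(N)$, and put $y_2=y_1^E$. Fix $R_0$ so large that $\mu(L(y_2))<\varepsilon/2$. Then $y_2$ has values in $(4q)^{-1}\ZZ$, it is fractional on $N$, and at each $v\in V(L)$ the following hold for $y=y_2$:
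\begin{itemize}
\item[(i)] $dy(v)=1$;
\item[(ii)] both $(v,1)$ and $(v,-1)$ have open paths of length at most $R_0$ to $V(\wt N)$;
\item[(iii)] if $v\in V(L(y))$, then a path in $L(y)$ joins $v$ to $V(N)$.
\end{itemize}

\step{3. Local approximation.}
Let $m$ be a large integer, to be chosen in Step 4 in terms of $D,q,R_0$ and $N$ only. Approximate $y_2$ by a local function $y$ with values in $[0,1]\cap(4q)^{-1}\ZZ$, fractional on $N$ and equal to $x$ outside $L$.

Let $B$ be the set of vertices of $L$ at which (i) or (ii) fails for $y$, or at which (iii) fails when the path is required to have length at most $R_1$. The set $B$ is local. Once $m$ is fixed, we can make $\mu(B)$ as small as we wish by taking $R_1$ large and then the approximation good.

Near $B$ we return to $x$. Let $\psi(v)$ be the number $(R_0+m-\operatorname{dist}_L(v,B))/m$ truncated to $[0,1]$. Let $\psi(e)$ be the mean of its values at the ends of $e$, and put
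$$
b=(1-\psi)y+\psi x\quad\text{on }L,\qquad b=x\quad\text{elsewhere}.
$$
The error $g=1-db$ vanishes on $B$. At $v\in V(L)\setminus B$ we have $dy(v)=dx(v)$, so
$$
g(v)=-\sum_{v\in e\in L}(\psi(e)-\psi(v))(x-y)(e).
$$
Thus $|g|\le D/m$, and $g$ is supported on the local set $W=\{\operatorname{dist}_L(\cdot,B)\le R_0+m\}$.

\step{4. Absorbing the error.}
Call a step along $e$ \textit{safe} if $\psi(e)=1$ or if it is open for $y$. In either case $b(e)$ can be moved by $1/(4q)$ in the direction of the step without leaving $[0,1]$. Edges of $N$ are safe in both directions.

For each $v\in W$ and each sign $\sigma$ there is a safe path of length at most $R_0$ from $(v,\sigma)$ to $V(\wt N)$. For $v\notin B$ this follows from (ii). For $v\in B$ we lift a shortest $L$-path to $V(N)$, on which $\psi=1$. Choose these paths by a local rule, and along the path from $(v,\sigma)$ push the amount
$$
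\frac1m+\max\{\sigma g(v),0\}.
$$
The remaining error is supported on $V(N)$. Since boundedly many paths pass through any vertex, both this error and the changes made are $O(1/m)$ in the supremum norm. By Lemma \ref{lm:basic}(a) a further change of size $O(1/m)$ on $N$ removes the error. We obtain $x'$ with
$$
dx'=1,\qquad\|x'-b\|_\infty\le C/m,
$$
where $C$ depends only on $D$, $R_0$ and $N$. Fix $m$ with $C/m\le1/(8q)$.

\step{5. The function $x'$ is a stage.}
In every safe direction, $x'(e)$ is at distance at least $1/(8q)$ from the corresponding end of $[0,1]$. Suppose that a direction along $e\in L$ is not safe. Then $y(e)$ is the corresponding endpoint, $e\notin N$, and all pushes along $e$ go the other way. So $x'(e)\in[0,1]$. Moreover $x'(e)=y(e)$ unless $\psi(e)>0$ or $e$ lies on a chosen path, and in these two cases $|x'(e)-y(e)|\ge\delta/(2m)$.

Hence $L(x')$ is the union of $L(y)$, the edges with $\psi>0$, and the chosen paths. This set is local, $x'=y$ outside it, and \eqref{eq:margin} holds on it with a new constant. So $x'$ is a stage refining $x$. If $y$ is close enough to $y_2$ and $\mu(B)$ is small enough, then $\mu(L(x'))<\varepsilon$.

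Finally, a vertex in $W$ or on a chosen path is within distance $R_0$ of $V(N)$ in $L(x')$. Any other vertex of $L(x')$ lies in $V(L(y))\setminus B$, and so is within distance $R_1$ of $V(N)$. Thus $N$ is relatively dense in $L(x')$, which is an absorber by Lemma \ref{lm:basic}(c).
\end{proof}

Now let $\Gamma$ contain a non-amenable exact subgroup, and take $H_1\supseteq H_2\supseteq\cdots$ from Lemma \ref{lm:nested}. Suppose that $L(x_n)$ is an absorber which contains $H_j$ for all large $j$. This is true for $L(x_0)=G$. Take $\nu$ from Lemma \ref{lm:step} for $x=x_n$ and $\varepsilon=2^{-n}$, and choose $j$ with $H_j\subseteq L(x_n)$ and $\mu(H_j)<\nu$.

By Lemma \ref{lm:complete}, $H_j$ is contained in a local absorber $N$, relatively dense in $L(x_n)$, with $\mu(N)<\nu$. Lemma \ref{lm:step} gives a refinement $x_{n+1}$ such that $L(x_{n+1})$ is an absorber containing $H_j$, of measure less than $2^{-n}$. This establishes \eqref{eq:goal} and completes the proof of Theorem \ref{th:main}.

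\end{document}
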